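\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{construction}{Construction}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\pc}{\operatorname{pc}}
\newcommand{\cQ}{\mathcal Q}

\title{\vspace{-0.5in} The degree threshold for hamiltonian cycles in path-tough graphs\\ and an exact form of Dirac's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-0.3in}

\begin{abstract}
Every hamiltonian graph is path-tough: deleting a nonempty set $S$ of vertices leaves a graph that can be covered by at most $|S|$ disjoint paths. In 1994, Dankelmann, Niessen and Schiermeyer proved the converse for $n$-vertex graphs with minimum degree at least $3n/(6+\sqrt3)\approx 0.388n$. We prove that minimum degree $n/3$ is enough, while $\lfloor n/3\rfloor-1$ is not enough for any $n\geq 9$. More generally, the converse holds if every three independent vertices have degree sum at least $n$. We deduce an exact formula for the circumference of $2$-connected graphs with minimum degree at least $(n+2)/3$. This extends a structure theorem of H\"aggkvist to the best possible range.
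\end{abstract}

\section{Introduction and Results}

\subsection{Definitions and known results for long cycles}

All graphs are finite and simple. We write $\delta(G)$ for the minimum degree of a graph $G$ and $c(G)$ for its {\em circumference}, the length of a longest cycle. Our starting point is a theorem of Dirac from 1952.

\begin{thm}[Dirac~\cite{D}]\label{dirac}
Every $2$-connected $n$-vertex graph $G$ satisfies $c(G)\geq\min\{n,2\delta(G)\}$.
\end{thm}

So $\delta(G)\geq n/2$ forces a hamiltonian cycle. One may hope to lower this bound by assuming a necessary condition for hamiltonicity. A graph $G$ is {\em $1$-tough} if $G-S$ has at most $|S|$ components for every nonempty $S\subseteq V(G)$. Jung~\cite{J} proved that $1$-tough graphs with $n\geq 11$ and $\delta(G)\geq (n-4)/2$ are hamiltonian. There are arbitrarily large non-hamiltonian $1$-tough graphs with $\delta(G)=(n-5)/2$, so toughness saves only an additive constant. See~\cite{BBS} for a survey.

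Longest cycles remain well behaved down to degree about $n/3$. Let $\sigma_3(G)$ be the least degree sum of three pairwise nonadjacent vertices, with $\sigma_3(G)=\infty$ if there are no such vertices. Thus $\sigma_3(G)\geq 3\delta(G)$.

\begin{thm}[Bauer, Morgana, Schmeichel and Veldman~\cite{BMSV}]\label{dom}
If $G$ is a $1$-tough graph on $n\geq3$ vertices with $\sigma_3(G)\geq n$, then for every longest cycle $C$ the graph $G-V(C)$ has no edges.
\end{thm}

Call a graph $G$ on $n\geq 3$ vertices {\em admissible} if it is $1$-tough with $\sigma_3(G)\geq n$, or $2$-connected with $\sigma_3(G)\geq n+2$.

\begin{thm}[Enomoto, van den Heuvel, Kaneko and Saito~\cite{EHKS}]\label{ehks}
Every path in an admissible graph $G$ has at most $c(G)+1$ vertices.
\end{thm}

\subsection{Definitions and known results for path-tough graphs}

A {\em cover} of a graph $H$ is a family of disjoint paths containing all vertices of $H$. Paths with one vertex are allowed. Let $\pc(H)$ be the least number of paths in a cover, and let $\lambda(H)=|V(H)|-\pc(H)$. Then $\lambda(H)$ is the largest number of edges in a linear forest in $H$.

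\begin{definition}
A graph $G$ is {\bf path-tough} if $\pc(G-S)\leq |S|$ for every nonempty $S\subseteq V(G)$.
\end{definition}

Hamiltonian graphs are path-tough, and path-tough graphs are $1$-tough. For every graph $H$ and vertex $w$,
\begin{equation}\label{del}
\pc(H-w)\leq \pc(H)+1.
\end{equation}
Hence $G$ is path-tough if and only if $G-w$ has a hamiltonian path for every vertex $w$. The non-hamiltonian graphs with this property include all hypohamiltonian graphs and were studied in~\cite{Z}.

In contrast to toughness, this condition lowers the bound $n/2$ by a constant factor. H\"aggkvist~\cite{H} proved that every non-hamiltonian $2$-connected graph with $\delta(G)\geq 8(n-1)/17$ has a set $S$ of linear size with $\pc(G-S)>|S|$. This raises the problem of finding the least minimum degree that makes path-toughness sufficient for hamiltonicity. The best bound known to us is the following.

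\begin{thm}[Dankelmann, Niessen and Schiermeyer~\cite{DNS}]\label{dns}
Every path-tough graph $G$ on $n\geq 3$ vertices with $\delta(G)\geq \frac{3}{6+\sqrt3}\,n$ is hamiltonian.
\end{thm}

Versions for degree sums also appear in~\cite{DNS}. A standard construction shows that the constant cannot go below $1/3$.

\begin{construction}\label{three}
For $n\geq 9$, partition $n$ vertices into cliques $A_1,A_2,A_3$ whose sizes differ by at most one. Choose distinct $u_i,w_i\in A_i$ and add the triangles $u_1u_2u_3$ and $w_1w_2w_3$. The resulting graph has $\delta=\lfloor n/3\rfloor-1$ and $\sigma_3=n-3$.

A hamiltonian cycle would meet each $A_i$ in a single $u_i,w_i$-path, and so would contain a perfect matching of the triangle $u_1u_2u_3$. Hence there is no such cycle. Now delete a vertex $z$, by symmetry $z\in A_1-u_1$. We can traverse $A_1-z$ ending at $u_1$, then $A_2$ from $u_2$ to $w_2$, and then $A_3$ starting at $w_3$. So the graph is path-tough.
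\end{construction}

\subsection{The main results and structure of the paper}

We close the gap between Theorem~\ref{dns} and Construction~\ref{three}.

\begin{thm}\label{main}
Every path-tough graph $G$ on $n\geq 3$ vertices with $\sigma_3(G)\geq n$ is hamiltonian. In particular, this holds if $\delta(G)\geq n/3$.
\end{thm}

The Petersen graph is path-tough and non-hamiltonian with $\sigma_3=n-1$, so the degree sum bound is sharp. By Construction~\ref{three}, the minimum degree bound is exact for every $n\geq 9$ divisible by $3$, and is within $1$ of exact for all other $n\geq 9$.

Our second result extends H\"aggkvist's theorem to all admissible graphs. It turns Theorem~\ref{dirac} into an identity.

\begin{thm}\label{formula}
If $G$ is an admissible $n$-vertex graph, then
\begin{equation}\label{exact}
c(G)=\min\Big\{n,\ \min_{y\in V(G)}\big(2d(y)+\lambda(G-N(y))\big)\Big\}.
\end{equation}
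If $G$ is not hamiltonian, then the minimum is attained at a vertex $y$ with $d(y)\geq\sigma_3(G)/3$. For this vertex, the set $S=N(y)$ satisfies $\pc(G-S)=|S|+n-c(G)$.
\end{thm}

Neither bound in the definition of an admissible graph can be lowered here. For the Petersen graph the right side of~\eqref{exact} is $10$, while $c=9$. For $p\geq2$, join two adjacent vertices to all vertices of three disjoint copies of $K_p$. This graph is $2$-connected with $\sigma_3=n+1$ and $c=2p+2$, while the right side of~\eqref{exact} is $3p+2$.

Both theorems follow from a structural result. A non-hamiltonian graph is {\em maximal} if adding any new edge creates a hamiltonian cycle. A vertex is {\em universal} if it is adjacent to all other vertices.

\begin{thm}\label{structure}
Let $G$ be a $1$-tough maximal non-hamiltonian graph on $n\geq 3$ vertices with $\sigma_3(G)\geq n$. Then $G$ has a set $X$ of at least $\sigma_3(G)/3$ universal vertices such that $G-X$ has at least three isolated vertices.
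\end{thm}

The method resembles the proof by Kostochka, Luo and McCourt~\cite{KLM} of a version of Theorem~\ref{dirac} for hypergraphs of large uniformity. They choose a best pair consisting of a longest cycle and a path. Rotations through hyperedges, and exchanges with vertices of the cycle, give other best pairs. What is proved for one end of the path then holds for all {\em eligible} ends, and this forces many vertices to lie in the same hyperedges.

Our graphs contain a hypergraph with large edges: an independent set $Y$ of vertices of high degree, viewed as a family of subsets of $N(Y)$. Rotating through these hyperedges, we show that for a best choice of $Y$ they all coincide with one set $X$. We then transfer adjacency to all of $X$ from one end of a path to the next. We also use Woodall's Hopping Lemma~\cite{W}, the closure argument of Bondy and Chv\'atal~\cite{BC}, and P\'osa's count of rotated ends~\cite{P}.

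Section~\ref{setup} defines {\em frames} and states three lemmas that together give Theorem~\ref{structure}. Section~\ref{simple} collects basic facts about frames, and Sections~\ref{secA}--\ref{secC} prove the lemmas. Theorems~\ref{main} and~\ref{formula} are derived in Section~\ref{final}.

\section{Notation and setup}\label{setup}

We write $N[z]=N(z)\cup\{z\}$ and $N(T)=\bigcup_{w\in T}N(w)$. Paths and cycles are oriented. The successor and predecessor of $w$ are $w^+$ and $w^-$, and $T^+$ and $T^-$ are the sets of successors and predecessors of the vertices of $T$. On a path or cycle $C$, the forward path from $a$ to $b$ is $C[a,b]$, and the backward path from $a$ to $b$ is $C^-[a,b]$. A path is {\em trivial} if it has one vertex. We identify it with this vertex, which is its only end.

We need two more published results. Both are restated in~\cite[Section 2]{L}.

\begin{lemma}[Hoa~{\cite[Lemma 2]{Hoa}}]\label{hoa}
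Let $G$ be a non-hamiltonian $1$-tough graph on $n\geq 3$ vertices with $\sigma_3(G)\geq n$. Then some longest cycle of $G$ misses a vertex of degree at least $n/3$.
\end{lemma}

\begin{lemma}[Woodall's Hopping Lemma~\cite{W}]\label{hop}
Let $C$ be a longest cycle in a graph $G$ such that $G-V(C)$ has the fewest components, and let $v$ be an isolated vertex of $G-V(C)$. Put $Y_0=\{v\}$, and for $i\geq1$ put
\[X_i=N(Y_{i-1}),\qquad Y_i=\{v\}\cup\big((X_i\cap V(C))^+\cap (X_i\cap V(C))^-\big).\]
Let $X^*=\bigcup_i X_i$ and $Y^*=\bigcup_i Y_i$. Then $X^*\subseteq V(C)$, no two vertices of $X^*$ are consecutive on $C$, and $X^*\cap Y^*=\emptyset$.
\end{lemma}

Until the end of Section~\ref{secC},
\begin{equation}\label{stand}
\mbox{\em $G$ is a $1$-tough maximal non-hamiltonian graph on $n\geq3$ vertices with $\sigma_3(G)\geq n$.}
\end{equation}
Given $X\subseteq V(G)$, call a vertex $z\notin X$ {\bf full} if $N(z)\supseteq X$, and {\bf exact} if $N(z)=X$.

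\begin{definition}
A {\bf frame} is a pair $(C,X)$, where $C$ is a cycle of length $n-1$ and $X\subseteq V(C)$, such that
\begin{enumerate}
\item[(F1)] the vertex $v$ outside $C$ is full,
\item[(F2)] every vertex of $X^+\cap X^-$ is full, and
\item[(F3)] at least two vertices of $G$ are exact.
\end{enumerate}
\end{definition}

Suppose that $C$ has length $n-1$, that $X\neq\emptyset$, and that (F1) holds. Let $m=|X|$. No two vertices of $X$ are consecutive on $C$, since otherwise we could insert $v$ between them. So $C-X$ consists of $m$ paths, called {\em segments}. Together with the trivial path $v$, they form a cover $\cQ_0$ of $G-X$ by $m+1$ paths. A {\bf link} is an edge of $G$ joining ends of two different paths of $\cQ_0$.

Theorem~\ref{structure} splits into three statements.

\begin{lemma}\label{lemA}
A frame has no links.
\end{lemma}

\begin{lemma}\label{lemB}
If $(C,X)$ is a frame, then every vertex of $X$ is universal.
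\end{lemma}

\begin{lemma}\label{lemC}
The graph $G$ has a frame $(C,X)$ with at least three exact vertices.
\end{lemma}

Exact vertices are isolated in $G-X$, and three of them show that $3|X|\geq\sigma_3(G)$. Thus Lemmas~\ref{lemB} and~\ref{lemC} imply Theorem~\ref{structure}.

\section{Simple properties of frames}\label{simple}

The first claim is how we use the maximality of $G$.

\begin{claim}\label{rot}
Let $x$ and $z$ be distinct nonadjacent vertices.

(a) There is a hamiltonian path from $x$ to $z$. On every such path, $N(x)^-\cap N[z]=\emptyset$.

(b) If $T\subseteq N(x)$ and $N(T)\subseteq U$, then $|U-N[z]|\geq |T|$.
\end{claim}

\begin{proof}
A hamiltonian cycle of $G+xz$ gives such a path $P$. If $w\in N(x)$, then $P^-[w^-,x]$ followed by $P[w,z]$ is a hamiltonian path from $w^-$ to $z$. Its ends are distinct and nonadjacent, which proves (a). For (b), the set $T^-$ has $|T|$ vertices, lies in $U$, and avoids $N[z]$.
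\end{proof}

\begin{claim}\label{link}
Let $C$ be a cycle of length $n-1$, and let $X\neq\emptyset$ satisfy (F1). Then every link joins the first vertex of a nontrivial segment to the last vertex of another nontrivial segment.
\end{claim}

\begin{proof}
The vertex $v$ has no neighbor in $X^+$, since no two of its neighbors are consecutive on $C$. If $u,w\in X$ and $u^+w^+\in E(G)$, then $v,\ C^-[u,w^+],\ C[u^+,w],\ v$ is a hamiltonian cycle. So $X^+\cup\{v\}$ is independent, and by symmetry so is $X^-\cup\{v\}$. Every end of a path of $\cQ_0$ lies in one of these sets, and the trivial paths lie in both.
\end{proof}

For the rest of this section, $(C,X)$ is a frame and $m=|X|$.

\begin{claim}\label{nom}
There is no cover of $G-X$ by exactly $m$ paths all of whose ends are full.
\end{claim}

\begin{proof}
Alternating these paths with the vertices of $X$ would give a hamiltonian cycle.
\end{proof}

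\begin{claim}\label{deg}
Let $\cQ$ be a cover of $G-X$ by $m+1$ paths. Suppose that $\cQ$ has $s$ trivial paths, $t$ nontrivial paths, and $q$ internal vertices in total. Then $m-s=t-1$, and every vertex $z\notin X$ that is not full satisfies $d(z)\geq t+q+1$.
\end{claim}

\begin{proof}
We have $s+t=m+1$ and $n=m+s+2t+q=2m+t+q+1$. The vertex $z$ forms an independent set with two exact vertices, each of degree $m$. Hence $d(z)\geq n-2m=t+q+1$.
\end{proof}

The next claim is our tool for showing that an end is full.

\begin{claim}\label{transfer}
Let $\cQ$ be a cover of $G-X$ by $m+1$ paths, let $z$ be an end of one of them, and let $T$ be the set of trivial paths of $\cQ$ other than $z$. Suppose that all vertices of $T$ are full, and that no vertex of $T\cup\{z\}$ is adjacent to an end of a path of $\cQ$ other than its own. Then $z$ is full.
\end{claim}

\begin{proof}
Suppose that $z$ is not adjacent to some $x\in X$. Define $s,t,q$ as in Claim~\ref{deg}, and let $U$ consist of $X$ and the $q$ internal vertices. Then $T\subseteq N(x)$ and $N(T)\subseteq U$. By Claim~\ref{rot}(b), $z$ has at most $m+q-|T|$ neighbors in $U$.

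If $z$ is a trivial path, then $|T|=s-1$ and $z$ has no neighbor outside $U$. Otherwise $|T|=s$, and the only possible neighbor of $z$ outside $U$ is the other end of its path. In both cases $d(z)\leq m+q-s+1=t+q$, contradicting Claim~\ref{deg}.
\end{proof}

\section{Proof of Lemma~\ref{lemA}: frames have no links}\label{secA}

We show that every link forces another link further along the cycle.

\begin{proof}[Proof of Lemma~\ref{lemA}]
Let $(C,X)$ be a frame, and define $s,t,q$ for $\cQ_0$ as in Claim~\ref{deg}. By (F1) and (F2), all $s$ trivial paths of $\cQ_0$ are full. By (F3), some exact vertex lies on $C$, and it is a trivial segment. Number the segments $Q_1,\ldots,Q_m$ along $C$ so that $Q_m$ is trivial. Let $a_i$ and $b_i$ be the first and last vertices of $Q_i$, and let $x_i=a_i^-\in X$, with indices modulo $m$.

By Claim~\ref{link}, each link has the form $a_ib_j$, where $i\neq j$ and both $Q_i$ and $Q_j$ are nontrivial. Given such a link, let $K$ be the cycle formed by $C[a_i,b_j]$ and $a_ib_j$, and let $L=C[x_{j+1},x_i]$. The sets $V(K)$, $V(L)$ and $\{v\}$ partition $V(G)$.

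Suppose that $K$ contains a trivial segment $y$. Then $K-y$ and $L$ are paths with all ends in $X$. Joining them through the full vertices $y$ and $v$ gives a hamiltonian cycle. Hence
\begin{equation}\label{forward}
\mbox{\em for every link $a_ib_j$, all trivial segments lie on $L$; in particular, $i<j<m$.}
\end{equation}

Suppose now that links exist, and choose a link $a_ib_j$ with $j$ as large as possible. By~\eqref{forward}, $a_j$ lies on no link. So its neighbors outside $X$ are among $b_j$ and the $q$ internal vertices.

Since $i<j$, the edge $x_ja_j$ lies on $K$. Let $K'$ be the cycle obtained by closing $L$ through $v$. By~\eqref{forward}, each trivial path $y$ of $\cQ_0$ lies on $K'$, and its predecessor $y'$ on $K'$ belongs to $X$. If $a_jy'\in E(G)$, then the paths $K-x_ja_j$ and $K'-y'y$, together with the edges $a_jy'$ and $x_jy$, form a hamiltonian cycle. Therefore $a_j$ has at least $s\geq1$ non-neighbors in $X$. It follows that $a_j$ is not full and
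\[d(a_j)\leq (m-s)+q+1=t+q,\]
which contradicts Claim~\ref{deg}.
\end{proof}

\section{Proof of Lemma~\ref{lemB}: the vertices of $X$ are universal}\label{secB}

Fix a frame $(C,X)$, and define $s,t,q$ for $\cQ_0$ as before. Let $W$ be the set of ends of the paths of $\cQ_0$, so $|W|=s+2t=m+t+1$. By Lemma~\ref{lemA} and Claim~\ref{transfer},
\begin{equation}\label{Wfull}
\mbox{\em every vertex of $W$ is full.}
\end{equation}
Let $F$ be the set of all full vertices, and let $B=V(G)-X-F$. By~\eqref{Wfull}, every vertex of $B$ is internal in $\cQ_0$.

\begin{claim}\label{threeends}
Every $z\in B$ has at least three neighbors in $W$.
\end{claim}

\begin{proof}
Choose $x\in X-N(z)$ and a hamiltonian path from $x$ to $z$, and take predecessors along this path. Since $W\subseteq N(x)$, Claim~\ref{rot}(a) shows that $W^-$ avoids $N[z]$. By Lemma~\ref{lemA}, $G[W]$ has at most $t$ edges, so $|W^-\cap W|\leq t$. Thus at least $|W|-t=m+1$ vertices outside $W$ are not in $N[z]$.

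There are $m+q$ vertices outside $W$, and $z$ is one of them. So $z$ has at most $q-2$ neighbors outside $W$. By Claim~\ref{deg}, it has at least $t+3$ neighbors in $W$.
\end{proof}

\begin{claim}\label{succ}
If $z\in B$, then the successor $z^+$ of $z$ on its segment is full. Consequently,
\begin{equation}\label{count}
|F|\geq |B|+m+1.
\end{equation}
\end{claim}

\begin{proof}
Let $Q$ be the segment containing $z$, with first vertex $a$ and last vertex $b$. By~\eqref{Wfull}, we may assume $z^+\neq b$. By Claim~\ref{threeends}, $z$ is adjacent to an end $w$ of a path $Q'\neq Q$ of $\cQ_0$. Replace $Q$ and $Q'$ by two new paths: $Q[z^+,b]$, and the path obtained by joining $Q[a,z]$ to $Q'$ with the edge $zw$. We get a cover $\cQ$ of $G-X$ by $m+1$ paths, and all its ends other than $z^+$ lie in $W$.

If $z^+$ were adjacent to an end of another path of $\cQ$, then merging the two paths would contradict Claim~\ref{nom}. Each trivial path of $\cQ$ is a trivial path of $\cQ_0$. So it is full, and by Lemma~\ref{lemA} it has no neighbor in $W$. Hence Claim~\ref{transfer} applies to $\cQ$ and $z^+$, and $z^+$ is full.

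The successors of the vertices of $B$ and the first vertices of the $m+1$ paths of $\cQ_0$ are distinct full vertices. This gives~\eqref{count}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemB}]
Suppose that distinct $x,x'\in X$ are nonadjacent, and take a hamiltonian path from $x$ to $x'$. Since $F\subseteq N(x)\cap N(x')$, Claim~\ref{rot}(a) gives $F^-\subseteq X\cup B$. Then $|F|\leq m+|B|$, contradicting~\eqref{count}. So $X$ is a clique.

Suppose that $z\in B$, and choose $x\in X-N(z)$. Now $N[x]\supseteq X\cup F$. On a hamiltonian path from $z$ to $x$, Claim~\ref{rot}(a) gives $N(z)^-\subseteq B$. Hence $d(z)\leq |B|\leq q$, contradicting Claim~\ref{deg}. So $B=\emptyset$, and every vertex of $X$ is universal.
\end{proof}

\section{Proof of Lemma~\ref{lemC}: frames exist}\label{secC}

Among all pairs $(C,v)$ in which $C$ is a longest cycle and $v\notin V(C)$, choose one with $d(v)$ maximum. By Lemma~\ref{hoa}, $d(v)\geq n/3$. By Theorem~\ref{dom}, every longest cycle leaves exactly $n-c(G)$ components, all of them isolated vertices. So Lemma~\ref{hop} applies. It gives an independent set $Y^*$ and a set $X^*=N(Y^*)\subseteq V(C)$ such that
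\[Y^*=\{v\}\cup\big((X^*)^+\cap (X^*)^-\big).\]
Let $m^*=|X^*|\geq d(v)\geq n/3$. The graph $C-X^*$ consists of $m^*$ paths, exactly $|Y^*|-1$ of which are trivial. Thus
\[n-1\geq c(G)\geq m^*+(|Y^*|-1)+2(m^*-|Y^*|+1),\]
and so
\begin{equation}\label{Ystar}
|Y^*|\geq 3m^*+2-n\geq 2.
\end{equation}

\begin{claim}\label{atleast3}
$|Y^*|\geq3$.
\end{claim}

\begin{proof}
Otherwise $Y^*=\{v,y\}$ for some $y$, and all the inequalities above are equalities. Hence $c(G)=n-1$, $X^*=N(v)$, $m^*=n/3$, and every segment of $C-X^*$ other than $y$ has exactly two vertices.

Since $G$ is $1$-tough, the $m^*+1$ paths of $\cQ_0$ are not all in different components of $G-X^*$. All their vertices are ends, so there is a link. By Claim~\ref{link}, it joins the first vertex $a$ of one segment to the last vertex $b$ of another segment with two vertices. Let $z=b^-$ be the first vertex of the latter segment. The cycle
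\[C[a,z^-],\ v,\ C^-[a^-,b],\ a\]
misses only $z$. By the choice of $(C,v)$, we have $d(z)\leq n/3$.

The set $\{v,y,z\}$ is independent, so $d(y)\geq n/3$, and therefore $N(y)=X^*$. But then $(C,X^*)$ is a frame with a link, contradicting Lemma~\ref{lemA}.
\end{proof}

For $Y\subseteq Y^*$, let $f(Y)=|Y|-2|N(Y)|$. Among the subsets of $Y^*$ with at least three vertices, choose $Y$ with $f(Y)$ maximum. Let $X=N(Y)\subseteq X^*$ and $m=|X|$. From now on, the words full and exact refer to this $X$. By~\eqref{Ystar},
\begin{equation}\label{fY}
f(Y)\geq f(Y^*)\geq m^*+2-n,\qquad\mbox{that is,}\qquad |Y|\geq 2m+m^*+2-n.
\end{equation}

We regard the vertices of $Y$ as hyperedges on $X$ and rotate through them.

\begin{claim}\label{high}
Every $y\in Y$ with $d(y)\geq n/3$ is full.
\end{claim}

\begin{proof}
Suppose that $x\in X-N(y)$, and let $P$ be a hamiltonian path from $x$ to $y$. If $P'$ is a hamiltonian path from some $x'$ to $y$ and $w\in Y\cap N(x')$, then the {\em rotation at $w$} replaces $P'$ by the path $(P')^-[w^-,x'],\ P'[w,y]$. When $w^-=x'$, it changes nothing. Call a vertex {\em eligible} if it is the first vertex of a path obtained from $P$ by zero or more rotations at vertices of $Y$. Let $A$ be the set of eligible vertices. Then $x\in A\subseteq X$, and $y$ has no neighbor in $A$.

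Let $Y'$ be the set of vertices of $Y$ that have a neighbor in $A$, and fix $w\in Y'$. Take a sequence of rotations that makes a neighbor of $w$ the first vertex. Let $P'$ be the earliest path in this sequence whose first vertex is adjacent to $w$. None of the rotations leading to $P'$ was at $w$. A rotation at another vertex $w'\in Y$ changes only edges between $w'$ and $X$, and $w\notin X$. So $w$ has the same neighbors on $P'$ as on $P$. The rotation of $P'$ at $w$ shows that one of them is eligible.

Thus every vertex of $Y'$ is next to a vertex of $A$ on $P$. Since $x\in A$ is an end of $P$, we get $|Y'|\leq 2|A|-1$.

Let $Y''=Y-Y'$. Then $y\in Y''$ and $N(Y'')\subseteq X-A$, so
\[f(Y'')\geq |Y|-(2|A|-1)-2(m-|A|)=f(Y)+1.\]
Moreover, by~\eqref{fY},
\[|Y''|=f(Y'')+2|N(Y'')|\geq (m^*+3-n)+2d(y)\geq 3.\]
This contradicts the choice of $Y$.
\end{proof}

\begin{claim}\label{allfull}
Every vertex of $Y$ is exact, and every vertex of $Y^*$ is full.
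\end{claim}

\begin{proof}
Let $T$ be the set of full vertices in $Y$. They are exact, since $N(Y)=X$. By Claim~\ref{rot}(b) with $U=X$,
\begin{equation}\label{miss}
\mbox{\em every vertex of $Y^*$ that is not full has at least $|T|$ non-neighbors in $X$.}
\end{equation}
Let $\ell=|Y-T|$. By Claim~\ref{high}, the vertices of $Y-T$ have degree less than $n/3$. They are independent, so $\ell\leq2$.

Suppose that $\ell\in\{1,2\}$, and take three vertices of $Y$ that include all of $Y-T$. By~\eqref{miss} and $|Y|\geq3$,
\[n\leq 3m-\ell(|Y|-\ell)\leq 3m-|Y|+1.\]
This contradicts~\eqref{fY}, because $m^*\geq m$. Hence $T=Y$.

Finally, suppose that some $y\in Y^*-Y$ is not full. Since $N(y)\subseteq X^*$,~\eqref{miss} gives $d(y)\leq m^*-|Y|$. Adding the degrees of two vertices of $Y$, we get $n\leq 2m+m^*-|Y|$. This again contradicts~\eqref{fY}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemC}]
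Take distinct $y,y'\in Y$ and a hamiltonian path from $y$ to $y'$. Its second vertex lies in $X$ and so is adjacent to $y'$. This gives a cycle of length $n-1$. Hence $C$ has length $n-1$ and misses only $v$.

The vertex $v$ and all vertices of $X^+\cap X^-$ belong to $Y^*$, so they are full by Claim~\ref{allfull}. By the same claim, the $|Y|\geq3$ vertices of $Y$ are exact. Thus $(C,X)$ is the required frame.
\end{proof}

The proof of Theorem~\ref{structure} is now complete.

\section{Proofs of Theorems~\ref{main} and~\ref{formula}}\label{final}

We no longer assume~\eqref{stand}.

\begin{claim}\label{barrier}
Every non-hamiltonian admissible graph $G$ has a nonempty set $X$ of vertices such that $\pc(G-X)>|X|$ and $G-X$ has at least three isolated vertices.
\end{claim}

\begin{proof}
{\bf Case 1:} $G$ is $1$-tough. Add edges to obtain a maximal non-hamiltonian graph $\widehat G$. It is $1$-tough and $\sigma_3(\widehat G)\geq\sigma_3(G)\geq n$. Let $X$ be the set given by Theorem~\ref{structure} for $\widehat G$. The vertices of $X$ are universal in $\widehat G$, so a cover of $G-X$ by at most $|X|$ paths would extend to a hamiltonian cycle of $\widehat G$. Hence $\pc(G-X)>|X|$. The isolated vertices of $\widehat G-X$ are also isolated in $G-X$.

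\medskip
{\bf Case 2:} $G$ is not $1$-tough. Then $G$ is $2$-connected and $\sigma_3(G)\geq n+2$. Choose a nonempty $X$ such that $G-X$ has more than $|X|$ components. Then $|X|\geq2$ and $\pc(G-X)>|X|$.

Suppose that $G-X$ has at most two isolated vertices. Apart from the three smallest components, there are at least $|X|-2$ components, each with at least two vertices. So the three smallest components have at most $n-3|X|+4$ vertices in total. Choosing one vertex from each of them gives
\[\sigma_3(G)\leq (n-3|X|+4)+3(|X|-1)=n+1,\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A path-tough graph with $\sigma_3\geq n$ is $1$-tough, and hence admissible. If it were not hamiltonian, then the set $X$ from Claim~\ref{barrier} would violate path-toughness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
Let $S$ be a nonempty set of vertices. If a cycle meets $S$, then at most $2|S|$ of its edges meet $S$, and the other edges form a linear forest in $G-S$. If a cycle avoids $S$, then its length is at most $\lambda(G-S)+1$. Therefore
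\begin{equation}\label{upper}
c(G)\leq 2|S|+\lambda(G-S).
\end{equation}
This proves~\eqref{exact} when $G$ is hamiltonian. So let $r=n-c(G)\geq1$.

Let $G_j$ be obtained from $G$ by adding $j$ universal vertices. For $j\geq1$, the graph $G_j$ is $2$-connected and $\sigma_3(G_j)=\sigma_3(G)+3j\geq (n+j)+2$. Thus $G_j$ is admissible for all $j\geq0$. Every cycle of $G_{j+1}$ contains a path of $G_j$ through all but at most one of its vertices. So Theorem~\ref{ehks} gives $c(G_{j+1})\leq c(G_j)+2$. It follows that
\[c(G_{r-1})\leq c(G)+2(r-1)=n+r-2<|V(G_{r-1})|.\]

Apply Claim~\ref{barrier} to $G_{r-1}$, and let $X'$ be the resulting set. Since $G_{r-1}-X'$ is disconnected, $X'$ contains all $r-1$ added vertices. Hence $X=X'\cap V(G)$ satisfies $\pc(G-X)\geq |X|+r$, and $G-X$ has three isolated vertices. One of them, say $y$, has $d_G(y)\geq\sigma_3(G)/3$.

Let $S=N_G(y)\subseteq X$. By~\eqref{del},
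\[\pc(G-S)\geq \pc(G-X)-|X-S|\geq |S|+r.\]
Equivalently, $\lambda(G-S)\leq n-2|S|-r=c(G)-2|S|$. By~\eqref{upper}, equality holds. This proves all assertions of the theorem.
\end{proof}

\section{Concluding remarks}

1. Theorem~\ref{formula} converts bounds on path covers into bounds on the circumference. For instance, every graph $H$ satisfies $\pc(H)\leq\alpha(H)$, where $\alpha$ is the independence number. This immediately recovers the bound $c(G)\geq\min\{n,\,n+\sigma_3(G)/3-\alpha(G)\}$ from~\cite{BMSV}.

\medskip\noindent
2. The Petersen graph is our only example showing that Theorem~\ref{main} fails for $\sigma_3=n-1$, and Construction~\ref{three} has $\sigma_3=n-3$. We do not know whether $\sigma_3\geq n-2$ suffices for all large $n$. A positive answer would also remove the gap of $1$ in the minimum degree threshold for large $n$ not divisible by $3$.

\medskip\noindent
3. The graphs in Construction~\ref{three} have connectivity $2$. Ma, Ning and Zhao~\cite{MNZ} recently proved that in large $k$-connected graphs with $\delta\geq (n+k(k-1))/(k+1)$, every path outside a longest cycle has at most $k-1$ vertices. This suggests that higher connectivity may also lower the threshold in Theorem~\ref{main}.

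\medskip\noindent
{\bf Question.} For $k\geq3$, what is the infimum of the numbers $\gamma$ such that every sufficiently large $k$-connected path-tough graph with $\delta\geq\gamma n$ is hamiltonian?

\end{document}
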